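\documentclass[oneside,a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\oM}{\overline{M}}
\newcommand{\og}{\overline{g}}
\newcommand{\ods}{\overline{d}^{s}}

\begin{document}

\title[Injectivity of the light ray transform]{A short proof of injectivity for the
light ray transform on stationary spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Oksanen, Paternain and
Sarkkinen: if the magnetic vector field of a stationary spacetime is non-trapping
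and has the finite degree property, then the light ray transform determines a
compactly supported symmetric tensor up to gauge. The gauge is found by one
polynomial division, for all ranks at once. Smoothness for the transport equation
is obtained by removing the Taylor series of the source at the boundary, and
requires neither convexity nor absence of conjugate points.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the kernel of the light ray transform on a stationary
spacetime. Let $(M,g)$ be a compact Riemannian manifold with boundary, of
dimension $n\ge2$, and let $\omega$ be a smooth 1-form on $M$. We equip
$\oM=\R\times M$ with the Lorentzian metric
\[
\og=-\theta^2+g,\qquad \theta=dt+\omega .
\]
Null geodesics of $\og$ project to magnetic geodesics on $M$. We write $G$ for the
generator of the magnetic flow on the unit sphere bundle $SM$. Throughout, $G$ is
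\emph{non-trapping}: the exit time $\tau(x,v)$, which is the largest time up to
which the orbit of $(x,v)$ stays in $SM$, is always finite.

A function on $SM$ or $\R\times SM$ has \emph{degree $m$} if its expansion in
spherical harmonics of $v$ has no terms of order greater than $m$. In particular,
degree $-1$ means that the function is zero. Following \cite{OPS25}, we say that
$G$ has the \emph{finite degree property} if every $u\in C^\infty(SM)$ with
$u|_{\p SM}=0$ has finite degree whenever $Gu$ does.

All tensors below are smooth, real and symmetric, their products are symmetrized,
and tensors of negative rank are zero. The symmetrized covariant derivatives of
$g$ and $\og$ are denoted by $d^s$ and $\ods$. For an $m$-tensor $\alpha$ on $\oM$
and a null geodesic $\gamma:[a,b]\to\oM$ with endpoints on $\p\oM$, set
\[
(\mathcal L_m\alpha)(\gamma)=\int_a^b
\alpha_{\gamma(s)}(\dot\gamma(s),\dots,\dot\gamma(s))\,ds .
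\]
Feizmohammadi, Ilmavirta and Oksanen \cite[Thm.~2]{FIO21} reduced the injectivity
of $\mathcal L_m$ on static spacetimes to that of the geodesic X-ray transform. The
stationary case is the following result of Oksanen, Paternain and Sarkkinen
\cite[Thm.~1.1]{OPS25}.

\begin{theorem}\label{thm:main}
Suppose that $G$ has the finite degree property. Let $\alpha$ be a compactly
supported $m$-tensor on $\oM$, $m\ge0$, with $\mathcal L_m\alpha=0$. Then
\[
\alpha=\ods\beta+\xi\,\og,\qquad \beta|_{\p\oM}=0,
\]
for some tensors $\beta$ and $\xi$ of ranks $m-1$ and $m-2$.
\end{theorem}

The support of $\alpha$ is allowed to meet $\p\oM$.

\subsection{Relation to earlier work}

We keep the plan of \cite{OPS25}, which is to solve a transport equation, bound
the degree of the solution, and convert the solution into a tensor. The main
simplifications are in the first and last steps.

\subsubsection{Smoothness of the solution}
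In \cite[App.~B]{OPS25} smoothness comes from a square root normal form for the
entry and exit times, together with Whitney's theorem on even functions. We use
neither. We subtract derivatives along the flow from the source until it vanishes
to high order at the boundary, and then extend it by zero. When the boundary is
strictly convex, the only obstruction to this is ruled out by a sign argument.

The regularity result \cite[Lem.~B.2]{OPS25} assumes a simple magnetic system, and
its proof uses strict convexity, although Theorem~\ref{thm:main} is stated without
these hypotheses. We add a volume computation that covers arbitrary boundaries, so
the theorem is proved here exactly as stated.

Regularity without convexity is known for sources whose boundary jet already
vanishes, see \cite[Sec.~3]{GMT21} and \cite[Sec.~8]{PS18}, and our use of the zero
extension follows these works. Working order by order is familiar from boundary
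determination, where non-convex points have been treated under conditions on
conjugate points \cite{SU09}. See also \cite{Dai06} for tensor tomography without
convexity. We have not seen the volume computation elsewhere.

\subsubsection{The degree bound}
Here the ideas are not new. The induction in Lemma~\ref{lem:moments} is that of
\cite{FIO21} and \cite[Lem.~3.3]{OPS25}, with time moments in place of the Taylor
series of a Fourier transform. Time moments are also used in \cite{BMO26}.
Lemma~\ref{lem:degree} is the argument of \cite[Sec.~1]{DS11} and
\cite[Lem.~3.1]{OPS25}. It rests on a theorem of Dairbekov and Sharafutdinov on
conformal Killing tensors, which is quoted in \cite{OPS25}. We include a short
proof of that theorem as well.

\subsubsection{Recovery of the gauge}
In \cite[Sec.~4 and App.~A]{OPS25} the ranks $0$, $1$ and $m\ge2$ are handled
separately. The transport equation is split into components, which are reassembled
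using the Christoffel symbols of $\og$. We lift the solution directly to a tensor
on $\oM$. The standard identity showing that $\ods\beta$ has zero transform (see
\cite[Lem.~1]{FIO21}) then gives the converse too, with no computation.

\medskip

Section~\ref{sec:tensors} relates tensors to functions on $\R\times SM$, and
Section~\ref{sec:transport} treats the transport equation. The theorem is deduced
in Section~\ref{sec:main}. Two lemmas stated in Section~\ref{sec:transport} are
proved in Section~\ref{sec:degree} and in Appendix~\ref{app}.

\section{From tensors to functions on the sphere bundle}\label{sec:tensors}

Define $F:TM\to TM$ by $g(Fv,w)=d\omega(v,w)$. The geodesics $(t(s),x(s))$ of $\og$
solve the Euler--Lagrange equations of
$\frac12\big(|\dot x|^2-(\dot t+\omega(\dot x))^2\big)$, which are
\[
\dot t+\omega(\dot x)=E=\text{const},\qquad \nabla_{\dot x}\dot x=E\,F\dot x .
\]
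We normalize null geodesics by $E=1$. Then $|\dot x|=1$ and
$\nabla_{\dot x}\dot x=F\dot x$, which is the equation defining the magnetic flow.
Thus the normalized null geodesics form a flow $\phi_s$ on $N=\R\times SM$ with
generator
\begin{equation}\label{eq:X}
X=(1-\omega)\p_t+G,
\end{equation}
where $\omega$ stands for the function $\omega_x(v)$.

We regard tensors as homogeneous polynomials on tangent spaces. A function on the
unit sphere has degree $m$ exactly when it is the restriction of a polynomial of
degree at most $m$. Multiplying the homogeneous parts by powers of $|v|^2$, we can
write it as
\begin{equation}\label{eq:pq}
p(v)+q(v),\qquad p,\,q \text{ homogeneous of degrees } m,\,m-1 .
\end{equation}
This representation is unique because $p$ and $q$ have opposite parity. In a local
orthonormal frame it is given by a fixed linear isomorphism, so $p$ and $q$ depend
smoothly on the base point when the function does.

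For a tensor $\alpha$ on $\oM$, let $T\alpha(t,x,v)$ be its value on the null vector
$(1-\omega_x(v),v)$ at $(t,x)$. This is the velocity of the geodesic determined by
$(t,x,v)\in N$. The map $T$ is multiplicative, $T\theta=1$ and $T\og=0$.

\begin{lemma}\label{lem:T}
Let $\alpha$ be an $m$-tensor on $\oM$.
\begin{enumerate}
\item[(i)] $T\alpha$ has degree $m$. If $T\alpha=0$, then $\alpha=\xi\,\og$ for some
tensor $\xi$.
\item[(ii)] If $u\in C^\infty(N)$ has degree $m$ and $u|_{\p N}=0$, then $u=T\beta$
for an $m$-tensor $\beta$ with $\beta|_{\p\oM}=0$.
\item[(iii)] $XT\alpha=T\ods\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
View $\alpha$ as a polynomial in $\theta$ whose coefficients are $t$-dependent
tensors on $M$. Division by the monic polynomial $\theta^2-g=-\og$ gives
\[
\alpha=p+\theta q+\xi\,\og,\qquad T\alpha=p+q,
\]
where $p,q$ are $t$-dependent tensors on $M$ of ranks $m,m-1$. Now (i) follows from
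uniqueness in \eqref{eq:pq}. For (ii), write $u=p+q$ as in \eqref{eq:pq} and take
$\beta=p+\theta q$. By uniqueness, $p$ and $q$ vanish on $\p\oM$. Finally, (iii)
holds because the velocity of a geodesic is parallel.
\end{proof}

\section{Transport equation and time moments}\label{sec:transport}

\begin{definition}
A function $f\in C^\infty(N)$ is \emph{invisible} if it integrates to zero over
every orbit segment of $\phi_s$ that lies in $N$ and has both endpoints on $\p N$.
\end{definition}

The next two lemmas do not use the finite degree property. They are proved in
Appendix~\ref{app} and Section~\ref{sec:degree}, respectively.

\begin{lemma}\label{lem:smooth}
If $f$ is invisible and compactly supported, then there is a compactly supported
$u\in C^\infty(N)$ with $Xu=f$ and $u|_{\p N}=0$.
\end{lemma}

\begin{lemma}\label{lem:degree}
Let $u\in C^\infty(SM)$ have finite degree and vanish on $\p SM$. If $Gu$ has degree
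$m\ge0$, then $u$ has degree $m-1$.
\end{lemma}

Taking moments in time carries the degree bound from $SM$ to $N$.

\begin{lemma}\label{lem:moments}
Suppose that $G$ has the finite degree property. Let $u\in C^\infty(N)$ be compactly
supported and vanish on $\p N$. If $f=Xu$ has degree $m\ge0$, then $u$ has degree
$m-1$.
\end{lemma}

\begin{proof}
For $j\ge0$ put $u_j=\int_\R t^ju\,dt$ and $f_j=\int_\R t^jf\,dt$, and let
$u_{-1}=0$. These are smooth functions on $SM$. By \eqref{eq:X} and integration by
parts,
\[
Gu_j=f_j+j(1-\omega)u_{j-1},\qquad u_j|_{\p SM}=0 .
\]
If $u_{j-1}$ has degree $m-1$, then $Gu_j$ has degree $m$. Hence $u_j$ has finite
degree, and by Lemma~\ref{lem:degree} it has degree $m-1$. By induction this holds
for every $j$.

Let $\psi$ be a spherical harmonic on $S_xM$ of order at least $m$. The function
$t\mapsto\int_{S_xM}u(t,x,v)\psi(v)\,dv$ is continuous and compactly supported, and
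all its moments vanish. It is therefore zero, by the Weierstrass approximation
theorem.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $T\alpha$ is invisible, compactly supported and of degree $m$. By
Lemmas~\ref{lem:smooth} and~\ref{lem:moments}, we have $T\alpha=Xu$ for a smooth $u$
of degree $m-1$ that vanishes on $\p N$. By Lemma~\ref{lem:T}(ii), $u=T\beta$ for an
$(m-1)$-tensor $\beta$ that vanishes on $\p\oM$. (For $m=0$ both $u$ and $\beta$ are
zero.) Lemma~\ref{lem:T}(iii) gives
\[
T(\alpha-\ods\beta)=T\alpha-Xu=0,
\]
and so $\alpha-\ods\beta=\xi\,\og$ by Lemma~\ref{lem:T}(i).
\end{proof}

\begin{remark}
For a given $m$, the finite degree property was applied only to sources of degree
$m$. The proof therefore also gives the fixed rank version \cite[Thm.~4.1]{OPS25}.
\end{remark}

\begin{remark}
The condition $n\ge2$, implicit in \cite{OPS25}, is necessary. On a Euclidean
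interval with $\omega=0$ every function has finite degree, while
$\mathcal L_0(\p_t^2w-\p_x^2w)=0$ for all $w$ compactly supported in the interior.
\end{remark}

\section{Lowering the degree}\label{sec:degree}

From now on we embed $M$ in a closed manifold $\widetilde M$ of the same dimension
and extend $g$ and $\omega$ to it. We fix $\rho\in C^\infty(\widetilde M)$ with
$M=\{\rho\ge0\}$, $\p M=\{\rho=0\}$ and $d\rho\ne0$ on $\p M$. Since $G$ is
non-trapping, every component of $M$ has nonempty boundary.

\begin{lemma}[{\cite[Thm.~1.3 and Cor.~1.4]{DS11}}]\label{lem:CK}
Let $p$ be a $k$-tensor on $M$ with $p|_{\p M}=0$. If $d^sp$ is divisible by $g$,
then so is $p$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:degree}]
It suffices to show that if $u$ has degree $k\ge m$, then it has degree $k-1$.
Write $u=p+q$ as in \eqref{eq:pq}, with ranks $k$ and $k-1$. Then $p|_{\p M}=0$. The
equation $\nabla_{\dot x}\dot x=F\dot x$ gives
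\[
Gp=d^sp+k\,p(Fv,v,\dots,v),
\]
and similarly for $q$. Hence $Gu-d^sp$ has degree $k$, and so $d^sp$ has degree $k$
on $SM$. By \eqref{eq:pq} and parity, $d^sp$ agrees on $SM$ with a tensor $q'$ of
rank $k-1$, that is, $d^sp=gq'$. By Lemma~\ref{lem:CK}, $p$ is divisible by $g$. Thus
$u$ has degree $k-1$.
\end{proof}

For completeness we prove Lemma~\ref{lem:CK}. The outline is that of \cite{DS11}
and \cite[Sec.~8]{HMS16}. The use of the Nullstellensatz to show that a system has
finite type goes back to Smith \cite{Smi70}.

\begin{proof}[Proof of Lemma~\ref{lem:CK}]
Let first $n=2$. In isothermal coordinates $g=e^{2\lambda}|dz|^2$, the real tensor
$p$ is divisible by $g$ exactly when $a=p(\p_z,\dots,\p_z)$ vanishes. Since
$g(\p_z,\p_z)=0$ and $\nabla_{\p_z}\p_z=2(\p_z\lambda)\p_z$, we have
\[
0=d^sp(\p_z,\dots,\p_z)=e^{2k\lambda}\p_z(e^{-2k\lambda}a).
\]
So $e^{-2k\lambda}a$ is antiholomorphic. By Morera's theorem it remains so when
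extended by zero across $\p M$. The identity theorem, applied along chains of
charts, gives $a=0$ everywhere.

Let now $n\ge3$. As $d^s$ commutes with multiplication by $g$, it induces an operator
$D$ on tensors modulo $g$, and the class $P$ of $p$ satisfies $DP=0$. In a local
orthonormal frame $e=(e_1,\dots,e_n)$, $P$ takes values in the part $R_k$ of degree
$k$ of the graded ring $R=\C[v]/(v_1^2+\dots+v_n^2)$. Up to terms of order zero
$D=\sigma(e)$, where $\sigma(\zeta):R_k\to R_{k+1}$ is multiplication by
$\zeta\cdot v$. The quadric is irreducible for $n\ge3$, so $R$ has no zero divisors
and $\sigma(\zeta)$ is injective for all $\zeta\in\C^n\setminus\{0\}$.

If $P=\rho^jQ$ with $j\ge1$, then $j\sigma(d\rho)Q+\rho DQ=0$, so $Q|_{\p M}=0$. By
induction, $P$ vanishes to infinite order on $\p M$.

The maximal minors of $\sigma(\zeta)$ have no common zero other than $\zeta=0$. By
the Nullstellensatz, the ideal they generate contains all monomials $\zeta^J$ of
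some degree $L$. By Cramer's rule, each such minor times the identity of $R_k$ is a
polynomial left multiple of $\sigma(\zeta)$. Hence
\[
\zeta^J\,\mathrm{Id}=C_J(\zeta)\sigma(\zeta),\qquad |J|=L,
\]
with polynomial matrices $C_J$, which we may take homogeneous of degree $L-1$.
Applying $C_J(e)$ to $DP=0$ expresses the derivatives of $P$ of order $L$ linearly
in terms of those of lower order, since commuting the $e_i$ produces only lower
order terms. Thus the $(L-1)$-jet of $P$ solves a homogeneous linear ODE along any
curve. It vanishes on $\p M$, so $P=0$.
\end{proof}

\appendix

\section{Regularity for the transport equation}\label{app}

The flow $\phi_s$ is complete on $\widetilde N=\R\times S\widetilde M$. We extend
smooth functions on $N$ smoothly to $\widetilde N$. Put
\[
\mu=X\rho=d\rho(v),\qquad \Gamma=\{\rho=\mu=0\}.
\]
At a point of $\Gamma$ the vector $\nabla\rho$ is tangent to the sphere $S_xM$ at
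$v$. Varying $v$ in this direction fixes $\rho$ and changes $\mu$ at the rate
$|\nabla\rho|^2\neq0$. So $d\rho$ and $d\mu$ are independent on $\Gamma$. By Taylor's
formula and a partition of unity, a smooth function that vanishes on $\Gamma$ is a
combination of $\mu$ and $\rho$ with smooth coefficients.

Orbits also leave $SM$ in backward time, since otherwise a backward limit point
would have $\tau=\infty$. Given $z_0\in N$, we can thus choose $A<0<B$ with
$\phi_A(z_0),\phi_B(z_0)\notin N$. For a small open disc $Y$ through $z_0$
transverse to $X$, the map $(s,y)\mapsto\phi_s(y)$ is a local diffeomorphism, and we
use it to pull functions back to $[A,B]\times Y$. In this \emph{flow box},
$X=\p_s$, and $\rho<0$ for $s=A$ and $s=B$. In particular $\tau$ is locally
bounded, hence bounded, on $SM$.

\begin{lemma}\label{lem:glancing}
If $h$ is smooth, $k\ge0$ and $\rho^kh$ is invisible, then $h=0$ on $\Gamma$.
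\end{lemma}

We first show how this gives regularity.

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Set $u(z)=-\int_0^{\tau(z)}f(\phi_s(z))\,ds$, where $\tau(t,x,v)=\tau(x,v)$. The
derivative of $u$ along orbits in $N$ is $f$, and $u|_{\p N}=0$ because $f$ is
invisible. Since $\tau$ and $Xt=1-\omega$ are bounded, $u$ has compact support. It
remains to prove that $u$ is smooth.

We claim that for each $k\ge0$ there are smooth $w_k,h_k$ with
\[
f=Xw_k+\rho^kh_k,\qquad w_k|_{\p N}=0 .
\]
Take $w_0=0$ and $h_0=f$. If the claim holds for $k$, then $\rho^kh_k$ is invisible.
By Lemma~\ref{lem:glancing} we can write $h_k=(k+1)a\mu+b\rho$ with $a,b$ smooth.
Then
\[
\rho^kh_k=X(\rho^{k+1}a)+\rho^{k+1}(b-Xa),
\]
which proves the claim for $k+1$.

Let $k\ge1$ and $\rho_+=\max(\rho,0)$. At the points of a flow box where $\rho\ge0$,
\begin{equation}\label{eq:u}
(u-w_k)(s,y)=\int_A^s(\rho_+^kh_k)(r,y)\,dr .
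\end{equation}
Indeed, the integral over each component of $\{r\in(A,s):\rho(r,y)>0\}$ is the
increment of $u-w_k$ over that component, and $u-w_k$ vanishes wherever $\rho=0$.
The right side of \eqref{eq:u} is of class $C^{k-1}$. As $k$ is arbitrary, $u$ is
smooth.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:glancing}]
Suppose that $h(z_0)\ne0$ for some $z_0\in\Gamma$.

\emph{Strictly convex boundary.} If $X^2\rho(z_0)<0$, the orbit of $z_0$ is outside
$N$ at all small nonzero times. An interior point close to $z_0$ then lies on a
short orbit segment in $N$ with endpoints on $\p N$. On this segment $\rho^kh$ does
not change sign and is not identically zero, which is a contradiction. This already
covers the setting of \cite[App.~B]{OPS25}.

\emph{Arbitrary boundary.} We estimate in two ways the volume swept out by a family
of nearly tangent segments. Work in a flow box at $z_0$. Since $\p_s\rho(z_0)=0$,
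one of the coordinate derivatives $\p=\p_{y_i}$ has $\p\rho(z_0)\ne0$. The function
$H=\p^k(\rho^kh)$ then satisfies $H(z_0)=k!\,(\p\rho(z_0))^kh(z_0)\ne0$.

Let $\Sigma=\{\rho=0\}$. The projection $\Sigma\to Y$ is proper, and its critical
points are those with $\mu=0$. Its regular values form an open set $Y'$, which has
full measure by Sard's theorem. For $y\in Y'$, the set $\{s:\rho(s,y)\ge0\}$ is a
finite disjoint union of intervals $[s_-,s_+]$, which we call \emph{chords}. We have
$\mu>0$ at $s_-$ and $\mu<0$ at $s_+$. Locally the endpoints are smooth in $y$, with
$\p s_\pm=-\p\rho/\mu$.

Apply $\p$ repeatedly to $\int_{s_-}^{s_+}\rho^kh\,ds=0$. The first $k$
differentiations produce no endpoint terms. After $k$ and $k+1$ of them we get
\begin{equation}\label{eq:chord}
\int_{s_-}^{s_+}H\,ds=0,\qquad
\int_{s_-}^{s_+}\p H\,ds=\Big[\frac{H\,\p\rho}{\mu}\Big]_{s_-}^{s_+}.
\end{equation}
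Define the smooth function
\[
c=H\,\p\rho-\mu\int_0^s\p H(r,y)\,dr,\qquad\text{so that } c(z_0)\ne0 .
\]
The second identity in \eqref{eq:chord} says that $c/\mu$ has the same value at the
two ends of a chord. Hence $\Sigma_\eps=\Sigma\cap\{|\mu|<\eps|c|\}$ contains both
ends of a chord or neither.

Take $0\le\chi\in C_0^\infty(Y)$ with $\chi=1$ near $z_0$. Let $d\Sigma$ be the
Euclidean surface measure on $\Sigma$ divided by $|\nabla_{s,y}\rho|$, so that the
projection $\Sigma\to Y$ has Jacobian $|\mu|$. Summing over the chords above $y$
with ends in $\Sigma_\eps$ and changing variables, we obtain
\[
V(\eps):=\int_{Y'}\chi(y)\sum(s_+-s_-)\,dy
=-\int_{\Sigma_\eps}\chi\,s\,\mu\,d\Sigma .
\]

For small $\eps$, the part of $\Sigma_\eps$ above $\operatorname{supp}\chi$ is
covered by a fixed finite family of charts of $\Sigma$ with coordinates of the form
$(\mu,\eta)$. By a partition of unity, $V(\eps)$ is a finite sum of integrals
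$\int_{|\mu|<\eps|c|}\mu\,\psi\,d\mu\,d\eta$ with $\psi\in C_0^\infty$ independent
of $\eps$. Substituting $\mu=\eps r$ and using dominated convergence, we find
\[
\lim_{\eps\to0}\eps^{-2}\int_{|\mu|<\eps|c|}\mu\,\psi\,d\mu\,d\eta
=\int\psi(0,\eta)\int_{|r|<|c(0,\eta)|}r\,dr\,d\eta=0 .
\]
Thus $V(\eps)=o(\eps^2)$.

On the other hand, $H\ne0$ near $z_0$, so by the first identity in \eqref{eq:chord}
the chords that start near $z_0$ cannot be short. We can therefore choose $\delta>0$
and a neighborhood $W$ of $z_0$ in $\Sigma$ such that $\chi=1$ and $|c|>\delta$ on
$W$, and every chord starting in $W$ has length at least $\delta$. Keeping only
these chords in the definition of $V(\eps)$, we get for small $\eps$
\[
V(\eps)\ge\delta\int_{W\cap\{0<\mu<\delta\eps\}}\mu\,d\Sigma\ge C\eps^2
\]
with $C>0$, because $\mu$ is a coordinate on $\Sigma$ near $z_0$. This contradicts
$V(\eps)=o(\eps^2)$.
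\end{proof}

\end{document}
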